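# A short proof of the Carlsson–Goldfarb theorem on the Cartan map of a group ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlsson and Goldfarb proved that the Cartan map $K_n(R[\Gamma])\to I_n(R[\Gamma])$ is an isomorphism for all $n\in\mathbb Z$ when $R$ is Noetherian of finite global dimension and $\Gamma$ has finite asymptotic dimension and a finite classifying space. We give a short proof from the definitions. A relation in a module is cut along a partition, which leaves a relation on the walls between the pieces. A count shows that after $\operatorname{asdim}\Gamma+1$ cuts nothing is left. The rest is textbook homological algebra and the derived invariance of $K$-theory.

## 1. The theorem and its earlier proofs

### Definitions

Let $R$ be a left Noetherian ring and $\Gamma$ a finitely generated group with a left-invariant word metric. Put $A=R[\Gamma]$. For $S\subset\Gamma$, let $S[r]$ be the closed $r$-neighbourhood of $S$, so that $x[r]$ is a ball.

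If $F$ is an $A$-module with a finite generating set $\Sigma$, let $F(S)$ be the $R$-span of $S\Sigma$. Then
$$F(\emptyset)=0,\qquad F\Big(\bigcup_i S_i\Big)=\sum_i F(S_i),\qquad \gamma F(S)=F(\gamma S).$$
The module $F$ is **insular**, with constant $d$, if
$$F(S)\cap F(T)\subset F\big(S[d]\cap T[d]\big)\qquad\text{for all }S,T\subset\Gamma .$$
A homomorphism $f\colon E\to F$ is **bicontrolled** if, for some $r$ and all $S$,
$$f(E(S))\subset F(S[r])\qquad\text{and}\qquad f(E)\cap F(S)\subset f(E(S[r])).$$

Neither property depends on the generating sets. Indeed, for two finite generating sets we have $\Sigma\subset F_{\Sigma'}(e[r])$ for some $r$. Hence $F_\Sigma(S)\subset F_{\Sigma'}(S[r])$ for all $S$, and symmetrically. Since $(S\cap T)[r]\subset S[r]\cap T[r]$, only the constants change.

Let $\mathbf B$ be the category of finitely generated insular $A$-modules. These are the *properly generated* modules of [CG16]; the other condition imposed there, leanness, holds automatically. A short exact sequence in $\mathbf B$ is **admissible** if both maps are bicontrolled. Proposition 2 will show in passing that this makes $\mathbf B$ an exact category. The groups $I_n(A)$, $n\in\mathbb Z$, are its nonconnective $K$-groups. We use the standard nonconnective $K$-theory of exact categories [S06, S11].

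The module $A$ is insular with constant $0$. For the union of the generating sets we have $(F\oplus F')(S)=F(S)\oplus F'(S)$, so $\mathbf B$ is closed under finite sums and direct summands. It therefore contains the category $\mathbf P$ of finitely generated projective $A$-modules. The inclusion $\mathbf P\subset\mathbf B$ induces the **Cartan map**.

Finally, $\operatorname{asdim}\Gamma\le k$ means that for every $r$ one can cover $\Gamma$ by $k+1$ uniformly bounded families, with distinct members of each family more than $r$ apart.

> **Theorem** (Carlsson–Goldfarb [CG16, Main Theorem]). Let $R$ be a regular Noetherian ring of finite global dimension. Let $\Gamma$ have finite asymptotic dimension and a finite CW-model for $B\Gamma$. Then the Cartan map $K_n(R[\Gamma])\to I_n(R[\Gamma])$ is an isomorphism for all $n\in\mathbb Z$.

### Earlier proofs

Since $A$ is rarely Noetherian, the difficulty is to resolve an insular module by finitely generated projectives without leaving $\mathbf B$.

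Carlsson and Goldfarb [CG16] embed $\Gamma$ in a product of trees by Dranishnikov's theorem. They then apply their earlier analysis [CG04] of filtered modules over such products. They terminate the resolution using Kropholler's structure theorem for modules of type $\mathrm{FP}_\infty$ over $\mathrm{LH}\mathfrak F$-groups [K]. They reach the Cartan map through the fixed points of equivariant bounded $K$- and $G$-theory.

The simplest earlier proof I know is Goldfarb's [G]. It avoids trees and covers the larger class of groups with straight finite decomposition complexity. It runs as follows.

- Kernels split along unions of two sets [G, Proposition 2.3].
- Kernels decompose along well-separated families [G, Proposition 2.4].
- These two statements are alternated along a tower of decompositions at increasing scales [G, Theorem 2.5].
- The resolution is again terminated by Kropholler's theorem, and the exact category is taken from the controlled algebra of [CG11].

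The later work of Goldfarb and Grossman on coarse coherence [GG18, GG20] adds permanence theorems and relies on these arguments for finite asymptotic dimension.

### What is new

1. **One cutting step and a count replace the geometric argument.** We cut along all pieces of an arbitrary partition at once, and the pieces may touch. The induction uses a single cover and counts how many of its members a ball meets (Lemma 1). No embedding, separation lemma or tower of decompositions is needed.
2. **Kropholler's theorem is not needed.** The classical bound $\operatorname{gl.dim}R[\Gamma]\le\operatorname{gl.dim}R+\dim B\Gamma$ suffices, and we include its short proof.
3. **No controlled algebra is imported.** Lemma 1 also shows that $\mathbf B$ is closed under extensions and that every short exact sequence in it is admissible.

Correcting a summand by an element lifted from an overlap is the idea of [G, Proposition 2.3]. Our count is an analogue of the usual induction over the skeleta of a nerve.

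Sections 2–4 are the complete proof. Section 5, which the proof does not use, gives a by-product for groups with property A.

## 2. Cutting relations

Let $p\colon E\to F$ be a surjection of finitely generated $A$-modules, with $F$ insular. Put $N=\ker p$ and call its elements *relations*. Fix a finite generating set of $E$ and use its image for $F$, so that
$$p(E(S))=F(S)\qquad\text{for all }S. \tag{1}$$
Let $d\ge1$ be an insularity constant for $F$.

Suppose that $Y\subset\Gamma$ is partitioned into pieces $B$. Define the *wall* of a piece by
$$W_B=B[d]\cap (Y\setminus B)[d].$$
Write a relation $z\in N\cap E(Y)$ as a finite sum $z=\sum z_B$ with $z_B\in E(B)$. Then
$$p(z_B)=p(z_B-z)\in F(B)\cap F(Y\setminus B)\subset F(W_B).$$
By (1) there is $w_B\in E(W_B)$ with $p(w_B)=p(z_B)$; take $w_B=0$ when $z_B=0$. In the identity
$$z=\sum_B(z_B-w_B)+\sum_B w_B ,$$
each $z_B-w_B$ is a relation, and hence so is $\sum w_B$. This proves
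$$N\cap E(Y)\ \subset\ \sum_B \big(N\cap E(B[d])\big)\ +\ \Big(N\cap E\big(\textstyle\bigcup_B W_B\big)\Big). \tag{2}$$

**Lemma 1.** *If $\operatorname{asdim}\Gamma\le k$, there is $D$ such that*
$$N\cap E(S)\subset\sum_{s\in S}\big(N\cap E(s[D])\big)\qquad\text{for all }S\subset\Gamma .$$

*Proof.* Apply the definition of asymptotic dimension with $r=2(k+1)d$. We get a cover $\mathcal U$ of $\Gamma$ by sets of diameter at most some $b$, such that every ball of radius $(k+1)d$ meets at most $k+1$ members. Put $D=b+(3k+1)d$. Given $S$, let $L$ be the sum in the statement.

Let $\mathcal U_j(x)$ be the set of members of $\mathcal U$ that meet $x[jd]$, and put
$$Y_j=\{x\in S[jd] : |\mathcal U_j(x)|\ge j+1\}.$$
Then $Y_0=S$ and $Y_{k+1}=\emptyset$. For $0\le j\le k$, partition $Y_j$ according to the value of $\mathcal U_j(x)$, and let $B$ be a piece.

*The piece is small.* All points of $B$ lie within $jd$ of one member of $\mathcal U$, so $\operatorname{diam}B\le b+2jd$. Since $B\subset S[jd]$, we have $B[d]\subset s[D]$ for some $s\in S$.

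*Its wall lies in $Y_{j+1}$.* A point $y\in W_B$ is within $d$ of some $x\in B$ and some $x'\in Y_j\setminus B$. So $y\in S[(j+1)d]$, and $\mathcal U_{j+1}(y)$ contains both $\mathcal U_j(x)$ and $\mathcal U_j(x')$. These are different sets with at least $j+1$ elements each, so their union has at least $j+2$.

Now (2) gives
$$N\cap E(Y_j)\subset L+\big(N\cap E(Y_{j+1})\big).$$
Applying this for $j=0,\dots,k$ yields $N\cap E(S)\subset L$. ∎

## 3. Kernels and extensions

**Proposition 2.** *Let $\Gamma$ have finite asymptotic dimension. Let $0\to N\to E\xrightarrow{p}F\to0$ be an exact sequence of $A$-modules with $E$ finitely generated and $F\in\mathbf B$. Then $N$ is finitely generated and both maps are bicontrolled. Moreover, $N\in\mathbf B$ if and only if $E\in\mathbf B$.*

*Proof.* Keep the notation of Section 2. The $R$-module $E(e[D])$ is finitely generated and $R$ is Noetherian. So $N\cap E(e[D])$ is spanned over $R$ by a finite set $\Delta$, and $s\Delta$ spans $N\cap E(s[D])$. Let $N(S)$ be the $R$-span of $S\Delta$. By Lemma 1,
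$$N\cap E(S)\ \subset\ N(S)\ \subset\ E(S[D])\qquad\text{for all }S. \tag{3}$$
Taking $S=\Gamma$ shows that $\Delta$ generates $N$ over $A$. The two maps are bicontrolled by (3) and (1).

If $E$ is insular with constant $c$, then (3) gives
$$N(S)\cap N(T)\subset N\cap E\big(S[D+c]\cap T[D+c]\big)\subset N\big(S[D+c]\cap T[D+c]\big).$$
So $N$ is insular.

Conversely, let $N$ be insular with constant $c$, and let $z\in E(S)\cap E(T)$. Insularity of $F$ and (1) give $w\in E(S[d]\cap T[d])$ with $p(w)=p(z)$. By (3),
$$z-w\in N(S[d])\cap N(T[d])\subset N\big(S[d+c]\cap T[d+c]\big).$$
Using (3) again, $z\in E(S[r]\cap T[r])$ with $r=d+c+D$. So $E$ is insular. ∎

Thus $\mathbf B$ is closed under extensions in the category of $A$-modules, and its admissible sequences are all the short exact sequences with terms in $\mathbf B$. In particular it is an exact category.

## 4. Proof of the Theorem

**Resolving.** Let $F_0\in\mathbf B$. Applying Proposition 2 repeatedly gives admissible sequences
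$$0\to F_{i+1}\to P_i\to F_i\to0\qquad(i\ge0),$$
with each $P_i$ finitely generated free and each $F_i\in\mathbf B$.

**Terminating.** Let $m$ be the global dimension of $R$. It is the same whether computed with all modules or with finitely generated ones [W, Theorem 4.1.2]. The $P_i$ are free over $R$, so $M=F_m$ is projective over $R$.

Let $\ell=\dim B\Gamma$, and let
$$0\to C_\ell\to\dots\to C_0\to\mathbb Z\to0$$
be the augmented cellular chain complex of the universal cover. It is exact and splits over $\mathbb Z$, so it stays exact after applying $-\otimes_{\mathbb Z}M$. Let $\Gamma$ act diagonally and let $R$ act on $M$. Each $C_i\otimes_{\mathbb Z}M$ is then a direct sum of copies of
$$\mathbb Z[\Gamma]\otimes_{\mathbb Z}M\ \cong\ A\otimes_RM,\qquad \gamma\otimes x\mapsto\gamma\otimes\gamma^{-1}x,$$
which is projective over $A$. Hence $M$ has projective dimension at most $\ell$ over $A$, and $F_{m+\ell}\in\mathbf P$. So every object of $\mathbf B$ has a finite admissible resolution by objects of $\mathbf P$.

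**Passing to $K$-theory.** What remains is the resolution theorem. We recall its derived form, which includes negative degrees.

Every chain map from a bounded complex of projectives to an exact complex is null-homotopic. Therefore $D^b(\mathbf P)\to D^b(\mathbf B)$ is fully faithful. Its essential image is a triangulated subcategory, and by the resolutions above it contains every object of $\mathbf B$. These objects generate $D^b(\mathbf B)$, so the functor is an equivalence.

An exact functor between essentially small exact categories that induces an equivalence of bounded derived categories induces isomorphisms on all nonconnective $K$-groups [S11, Theorem 3.2.29]. Hence $K_n(A)\to I_n(A)$ is an isomorphism for every $n\in\mathbb Z$. ∎

**Remark.** The proof uses only that $\Gamma$ is finitely generated, has finite asymptotic dimension, and has a finite-dimensional $B\Gamma$. The ring $R$ need not be commutative.

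## 5. A by-product

The cutting step needs no cover by separated families, so it can also be driven by Følner sets. Brodzki, Niblo, Špakula, Willett and Wright [BNSWW, §2 and Proposition 3.2] proved that Yu's property A implies *uniform local amenability*. This means that for all $r,\varepsilon>0$ there is $b$ such that every nonempty finite $Y\subset\Gamma$ has a subset $B$ with
$$\operatorname{diam}B\le b\qquad\text{and}\qquad |B[r]\cap(Y\setminus B)|<\varepsilon|B| .$$

**Proposition 3.** *Let $R$ be Noetherian and let $\Gamma$ be a finitely generated group with property A, for example an amenable group. Then every finitely generated insular $R[\Gamma]$-module $F$ is finitely presented.*

*Proof.* Use the notation of Section 2 with $E$ free. Choose $b$ for $r=2d$ and $\varepsilon=1/|e[d]|$. Let $z\in N\cap E(Y)$ with $Y$ finite and nonempty, and choose $B\subset Y$ as above. Every point of $W_B$ is within $d$ of $B[2d]\cap(Y\setminus B)$, so $|W_B|<|B|$.

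Cut $z$ along $B$ and $Y\setminus B$. Subtracting the relation $z_B-w_B\in E(B[d])$ from $z$ leaves a relation in $E(Y')$, where $Y'=(Y\setminus B)\cup W_B$ is smaller than $Y$. By induction on $|Y|$, the translates of $N\cap E(e[b+d])$ span $N$. This $R$-module is finitely generated, so $N$ is finitely generated over $A$. ∎

Goldfarb [G] proved this for groups with straight finite decomposition complexity, all of which have property A. The extension appears to be new. It gives finite presentation only; the Theorem also uses the control on supports in Lemma 1.
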